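\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A finite criterion for CR embeddability]{A finite criterion for the embeddability of CR manifolds into spheres, hyperquadrics and real-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

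\begin{abstract}
Kossovskiy and Xiao proved that the real-analytic hypersurfaces in $\C^{n+1}$ which embed transversally into a hyperquadric in $\C^{N+1}$ satisfy a universal algebraic differential equation. They asked for a necessary and sufficient condition, and conjectured that embeddability into a sphere is characterized by algebraic differential equations together with inequalities.

We prove such a characterization for all $n$ and $N$ and for every signature of the target. The equations and inequalities are finite in number and computable, and for fixed $n$ their order is $O(N^{n+3})$. The criterion extends to smooth abstract CR manifolds of any CR codimension and to arbitrary real-algebraic targets, with no nondegeneracy assumption on the embedding other than transversality. We also obtain an analogue of the Cartan--Chern--Moser flatness theorem in positive codimension: at every point of a dense open set, determined in advance by the CR structure, an embedding up to a universal finite order implies the existence of a true embedding.
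\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a Levi-nondegenerate hypersurface $M\subset\C^{n+1}$ is locally equivalent to a hyperquadric can be decided by differentiating its defining function finitely many times. By Cartan \cite{Ca} and Chern and Moser \cite{CM}, this happens exactly when a curvature tensor vanishes. Equivalently, $M$ can be osculated at each point by a biholomorphic image of the hyperquadric, to a fixed finite order.

Much less is known when the hyperquadric $\cQ$ lies in a space $\C^{N+1}$ of higher dimension. Webster \cite{We} showed that real-algebraic Levi-nondegenerate hypersurfaces embed transversally into hyperquadrics. Forstneri\v{c} \cite{Fo86,Fo04} and Faran \cite{Fa} showed that real-analytic ones in general do not embed into spheres or hyperquadrics. Zaitsev \cite{Z08} found obstructions and explicit examples, also in higher CR codimension. Kossovskiy and Xiao \cite{KX} then proved that the defining function of an embeddable hypersurface satisfies an algebraic differential equation depending only on $n$ and $N$. These obstructions are necessary conditions. The following is Problem 1 of \cite{KX}.

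\smallskip
\noindent{\bf Problem 1.} {\em Find a necessary and sufficient condition for $M$ to admit a transversal holomorphic embedding into a hyperquadric in $\C^{N+1}$.}
\smallskip

For the sphere, the form of the answer was conjectured at the end of Section 4 of \cite{KX}.

\smallskip
\noindent{\bf Problem 2.} {\em Is embeddability into the sphere $\mathbb S^{2N+1}$ characterized by differential-algebraic equations and inequalities?}
\smallskip

The equidimensional theory suggests a third question. It makes sense for smooth abstract CR manifolds as well.

\smallskip
\noindent{\bf Problem 3.} {\em Suppose that $M$ can be embedded into a given target at each point up to a sufficiently high fixed order. Can it be embedded exactly?}
\smallskip

The closest earlier work on sufficient conditions uses complete differential systems. Such systems were constructed for CR maps, under various nondegeneracy or constant rank assumptions on the map, by Han \cite{H97}, Ebenfelt and Lamel \cite{EL}, and Kim and Zaitsev \cite{KZ}. Han \cite{H03} proposed to study embeddability into spheres through their integrability conditions. See also Kim and Oh \cite{KO} for the pseudohermitian problem, and Ebenfelt, Huang and Zaitsev \cite{EHZ} for the Gauss equation and rigidity in low codimension. In general, however, transversal embeddings satisfy no complete system, since they may depend on arbitrary functions. For instance, one can append the components $(g,g)$ with any holomorphic $g$, if the corresponding squares in the target have opposite signs.

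In this paper we solve Problem 1 and answer Problem 2 affirmatively. We answer Problem 3 affirmatively on a dense open set, and everywhere when $M$ is a real-analytic strictly pseudoconvex hypersurface and the target is a sphere.

We use coordinates $(z,w)\in\C^n\times\C$, $w=u+iv$. A {\em differential polynomial} is a real polynomial in the derivatives of positive order of a real function $\varphi(z,\bar z,u)$.

\begin{theorem}\label{T1}
Let $N\ge n\ge1$ and let $\cQ\subset\C^{N+1}$ be a nondegenerate hyperquadric, for instance the unit sphere. There are finitely many differential polynomials $D_i,E_{ij}$, depending only on $n$ and $\cQ$ and of order at most
\begin{equation}\label{orderQ}
(N+2)^2\binom{2N+n+5}{n+1}+6N+17,
\end{equation}
with the following property. Let $M=\{v=\varphi(z,\bar z,u)\}$ be a connected real-analytic hypersurface with a Levi-nondegenerate point. Then $M$ admits a transversal holomorphic embedding into $\cQ$ near some point if and only if, for some $i$,
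\begin{equation}\label{crit}
D_i(\varphi)\equiv0\quad\text{and there is a point at which $E_{ij}(\varphi)>0$ for all $j$.}
\end{equation}
If $\cQ$ is the sphere and $M$ is strictly pseudoconvex, then \eqref{crit} is also equivalent to embeddability near every point.
\end{theorem}

Theorem \ref{T1} follows from a general result, for which we need some notation. Let $M$ be a smooth CR manifold of CR dimension $n\geq1$ and CR codimension $d\geq1$, and put $m=2n+d$. In local coordinates $x\in\R^m$ it is given by complex vector fields $L_1,\dots,L_n$. These fields and their conjugates are linearly independent, and each $[L_i,L_j]$ is a combination of $L_1,\dots,L_n$. CR functions are those annihilated by all $\bar L_j$. We write $a$ for the tuple of real and imaginary parts of the coefficients of the $L_j$. We write $J^k$ for the vector space in which the jet $j^ka=(\partial^\gamma a)_{|\gamma|\le k}$ takes its values.

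We say that $M$ is {\em nondegenerate at $p$} if its Levi form at $p$ has no kernel and
\begin{equation}\label{FT}
\text{the commutators of the $L_j,\bar L_j$ of length at most $d+1$ span $\C T_pM$.}
\end{equation}
For $d=1$ this is Levi-nondegeneracy. On any manifold of finite type, \eqref{FT} holds on a dense open set.

Let $M'=\{\rho(Z,\bar Z)=0\}\subset\C^{N+1}$, where $\rho$ is a polynomial map with values in $\R^{d'}$. As in Webster's theorem, write
\begin{equation}\label{nu}
\rho(Z,\bar Z)=\la\nu(Z),\nu(Z)\ra ,
\end{equation}
where $\nu:\C^{N+1}\to\C^r$ is a holomorphic polynomial map and $\la\cdot,\cdot\ra$ is a $\C^{d'}$-valued Hermitian form, linear in the first argument. One can always take for $\nu$ the list of all monomials up to a suitable degree. For a hyperquadric one takes $\nu=(1,Z)$, so that $r=N+2$. Set
\begin{equation}\label{numbers}
\begin{gathered}
h=(d+1)r,\qquad \kappa=(d+1)(h+1),\qquad s=h+\kappa,\\
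e=r^2\binom{h+n+d}{n+d},\qquad k=s+e+2 .
\end{gathered}
\end{equation}

A CR map from $M$ to $M'$ is a solution $F:M\to\C^{N+1}$ of
\begin{equation}\label{map}
\bar L_jF=0\quad(1\le j\le n),\qquad \rho(F,\bar F)=0 .
\end{equation}
It is {\em transversal at $p$} if the linear map
\begin{equation}\label{trans}
\C T_pM\to\C^{d'},\qquad X\mapsto \rho_Z(F,\bar F)\cdot XF
\end{equation}
has rank $d$. At a nondegenerate point, such a map is a local embedding (Lemma \ref{immersion}). A {\em formal embedding} at $p$ is a formal power series solution of \eqref{map} for which \eqref{trans} has rank $d$. An {\em embedding of order $l$} at $p$ is a smooth map for which \eqref{trans} has rank $d$ and the left-hand sides of \eqref{map} vanish at $p$ with all derivatives of order at most $l$.

Finally, let $\cP$ be a finite family of real polynomials on $J^k$. A {\em sign class} of $\cP$ is a subset of $J^k$ obtained by prescribing the sign $+$, $-$ or $0$ of each $P\in\cP$. We call $p\in M$ {\em regular} if $j^ka(x)$ stays in one sign class for $x$ near $p$. The regular points form a dense open set. If $a$ is real-analytic on a connected chart, then all points outside a proper real-analytic subset are regular.

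\begin{theorem}\label{T2}
Fix $n,d\ge1$ and a real-algebraic set $M'=\{\rho=0\}$, and let $k$ be given by \eqref{numbers}. There are a finite family $\cP$ of polynomials on $J^k$, a union $\Sigma$ of sign classes of $\cP$, and an integer $l$ with the following property. For every smooth CR manifold $M$ of CR dimension $n$ and CR codimension $d$, and every nondegenerate regular point $p\in M$, the following are equivalent:
\begin{enumerate}
\item[(a)] a neighborhood of $p$ has a smooth transversal CR embedding into $M'$;
\item[(b)] there is a formal embedding into $M'$ at $p$;
\item[(c)] there is an embedding of order $l$ into $M'$ at $p$;
\item[(d)] $j^ka(p)\in\Sigma$.
\end{enumerate}
If $a$ is real-analytic, the embedding in {\rm(a)} can be chosen real-analytic.
\end{theorem}

In particular, suppose that a nondegenerate $M$ has embeddings of order $l$ at a dense set of points. Then it embeds near every regular point. No compatibility between the approximate embeddings at different points is required.

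\begin{remark}
The manifold $M$ is not assumed to carry any nonconstant CR function; the theorem produces such functions. This contrasts with the realization problem in $\C^{n+1}$. There formal solutions always exist, while smooth ones need not \cite{Ni,JT}.
\end{remark}

\begin{remark}\label{effective}
If $\rho$ has rational coefficients, then $\cP$, $\Sigma$ and $l$ can be computed by an algorithm (see Section 5). For a real-algebraic hypersurface defined over $\mathbb Q$, condition \eqref{crit} is a first-order sentence about the reals and is therefore decidable. By Webster's theorem it holds for some $\cQ$. Hence the CR complexity of such a hypersurface, that is, the least $N-n$ for which an open piece embeds transversally into a hyperquadric in $\C^{N+1}$, is computable.
\end{remark}

\begin{remark}
We do not obtain closed formulas for the polynomials in $\cP$, nor an explicit upper bound for $l$. In Appendix I we show that $l\ge 2(N-n)+4$ for the sphere. We also show there that the inequalities and the regularity assumption cannot be omitted.
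\end{remark}

For the ball, the local criterion has a global consequence.

\begin{theorem}\label{T3}
Let $\Omega\subset\C^{n+1}$ be a bounded domain with connected, simply connected, real-analytic strictly pseudoconvex boundary, and let $N\ge n$. Take the data of Theorems \ref{T1} and \ref{T2} for the target $\mathbb S^{2N+1}$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a proper holomorphic map $\Omega\to\mathbb B^{N+1}$ that extends holomorphically to a neighborhood of $\overline\Omega$;
\item[(ii)] some local graphing function of $\partial\Omega$ satisfies \eqref{crit};
\item[(iii)] $\partial\Omega$ has an embedding of order $l$ into $\mathbb S^{2N+1}$ at every point.
\end{enumerate}
\end{theorem}

The main step of the proof replaces the embedding by a pair of mutually orthogonal subbundles of the trivial bundle with fiber $\C^r$. This pair always satisfies a complete system, and some embedding can be recovered from it. The method is outlined in Section 2.3.

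\section{Preliminaries}

\subsection{Transversal CR maps}

Let $F$ solve \eqref{map} and put $f=\nu(F)$. For a complex vector field $X$ and vector functions $b,c$ we have
\begin{equation}\label{leibniz}
X\la b,c\ra=\la Xb,c\ra+\la b,\bar Xc\ra .
\end{equation}
The map \eqref{trans} is $X\mapsto\la Xf,f\ra$. It annihilates the $\bar L_j$. Applying $L_j$ to $\la f,f\ra=0$ shows that it annihilates the $L_j$ as well. So transversality means that its kernel is exactly the span of the $L_j$ and $\bar L_j$. For a holomorphic map between real hypersurfaces this is the usual condition $d(\rho\circ F)(p)\neq0$.

\begin{lemma}\label{immersion}
Suppose that $M$ is nondegenerate and $F$ is transversal at $p$. If $X\in\C T_pM$ and $XF=0$, then $X$ is a combination of the $\bar L_j$. Hence $F$ is a CR embedding near $p$. If $M$ is a generic submanifold of $\C^{n+d}$ and $F$ is holomorphic, then $F$ is a holomorphic embedding near $p$.
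\end{lemma}

\begin{proof}
By transversality we may assume that $X=L(p)$, where $L$ is a constant combination of the $L_j$. Applying $\bar L_j$ to $\la Lf,f\ra=0$ gives
$$\la[\bar L_j,L]f,f\ra=-\la Lf,L_jf\ra ,$$
and the right-hand side vanishes at $p$. By transversality again, $L(p)$ lies in the kernel of the Levi form. So $L(p)=0$.
\end{proof}

For spheres we use two known facts. First, by the Hopf lemma, a nonconstant holomorphic map sending a strictly pseudoconvex hypersurface into a sphere is transversal. The second fact is due to Pinchuk \cite{Pi} for strictly pseudoconvex $M$, and to Mir and Zaitsev \cite[Theorem 1.4]{MZ} in general.

\begin{proposition}\label{continuation}
Let $M\subset\C^{n+1}$ be a connected real-analytic hypersurface that is minimal at every point. A germ of a holomorphic map sending $M$ into a sphere continues holomorphically along every path in $M$.
\end{proposition}

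\subsection{Semialgebraic sets and formal power series}

We refer to \cite{BPR} for real algebraic geometry. A semialgebraic set is given by a Boolean combination of polynomial sign conditions, so it has points over every ordered field containing $\R$. By the Tarski--Seidenberg principle, inclusions, partitions and projections of such sets remain valid over the real closure of that field. We regard constructible subsets of complex spaces as semialgebraic.

Let $R\supset\R$ be a real closed field, and let $K$ be the fraction field of $R[[x_1,\dots,x_m]]$. Order the monomials first by degree and then lexicographically. Declare a series positive if the coefficient of its least monomial is positive. This makes $K$ an ordered field with commuting derivations $\partial_1,\dots,\partial_m$, and
\begin{equation}\label{sign}
\text{a series with nonzero constant term has the sign of that term.}
\end{equation}
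We put $\K=K(\sqrt{-1})$, with its conjugation. A {\em formal CR structure} over $R$ is a tuple $a$ of such series satisfying the independence and integrability conditions of Section 1, together with \eqref{FT} at $0$. Formal embeddings over $R$ are defined as before.

\subsection{Description of the method}

\begin{definition}\label{system}
A {\em complete system of order $s$ and size $e$} is a system
\begin{equation}\label{CS}
(j^sa,\lambda)\in\cV,\qquad \partial_i\lambda=G_i(j^sa,\lambda)\quad(1\le i\le m)
\end{equation}
for an unknown $\lambda=(\lambda_1,\dots,\lambda_q)$. Here $\cV\subset J^s\times\R^q$ is semialgebraic, and its fibers over $J^s$ have dimension at most $e$. The $G_i$ are rational maps whose denominators have no zeros on $\cV$.
\end{definition}

Such a system makes sense both for smooth functions and for elements of $K$. The first of our two main propositions reduces the embedding problem to finitely many complete systems.

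\begin{proposition}\label{reduction}
Given $n$, $d$ and \eqref{nu}, there is a finite list of complete systems, of order $s$ and size $e$ as in \eqref{numbers}, with the following properties.
\begin{enumerate}
\item[(1)] If a formal CR structure $a$ over $R$ has a formal embedding into $M'$, then one of the systems has a solution in $K^q$.
\item[(2)] If $a$ is a smooth CR structure and one of the systems has a smooth solution near $p$, then there is a smooth CR map into $M'$ that is transversal at $p$. This map is real-analytic if the solution is.
\end{enumerate}
\end{proposition}

Solutions in (1) may have poles at $0$. For this reason we need no rank assumption on the embedding at the base point. The second proposition eliminates $\lambda$.

\begin{proposition}\label{elimination}
Consider a complete system of order $s$ and size $e$, and put $k=s+e+2$. There are a finite family $\cP$ of polynomials on $J^k$ and a union $\Sigma$ of its sign classes with the following properties.
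\begin{enumerate}
\item[(1)] If $a$ has entries in $K$ and the system has a solution in $K^q$, then $j^ka\in\Sigma$ over $K$.
\item[(2)] If $a$ is smooth, $p$ is regular and $j^ka(p)\in\Sigma$, then the system has a smooth solution near $p$. If $a$ is real-analytic, it has a real-analytic one.
\end{enumerate}
\end{proposition}

Several ingredients have precedents. Orthogonal complements along Segre varieties appear in Forstneri\v{c} \cite{Fo89}, and a second reflection of the same kind appears in Zaitsev \cite{Z99}. The passage from a reflection identity to a complete system follows the pattern of \cite{H97,EL,KZ}. We give an algebraic proof of it, because we need formulas that are rational in a bounded jet of the CR structure. Differential elimination goes back to Seidenberg \cite{Se}. The dimension count behind Proposition \ref{elimination} is the classical reduction of a Pfaffian system, as in \cite{H03,DJS}; here it is carried out over the reals and uniformly in the smooth function $a$. The use of ultrapowers to obtain a uniform order is taken from \cite{BDLD}.

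\section{Complete systems associated with an embedding}

In this section we prove Proposition \ref{reduction}. We start with a formal CR structure $a$ and a formal embedding $F$, and put $f=\nu(F)\in\K^r$. From these data we derive a complete system by a procedure that involves only finitely many possible choices.

\subsection{A pair of orthogonal subspaces}

Call a subspace $W\subset\K^r$ a {\em CR subspace} if $\bar L_jW\subset W$ for all $j$. Choose $I\subset\{1,\dots,r\}$ such that the coordinate projection $W\to\K^I$ is bijective. The preimages $b_i$, $i\in I$, of the standard basis vectors form the {\em echelon basis} of $W$. If $W$ is a CR subspace, then $\bar L_jb_i=0$, because this vector lies in $W$ and its $I$-coordinates vanish.

Let $E_t$ be the span of the vectors $L^\alpha b_i$ with $|\alpha|\le t$, where $L^\alpha=L_1^{\alpha_1}\cdots L_n^{\alpha_n}$. By integrability, $E_{t+1}$ is spanned by $E_t$ and the $L_jE_t$. The chain therefore becomes constant as soon as two consecutive terms agree. So $E_r$ is the smallest subspace that contains $W$ and is stable under the $L_j$. Put
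\begin{equation}\label{sharp}
W^\sharp=E_r^\perp=\{c\in\K^r:\ \la c,L^\alpha b_i\ra=0\ \text{ for } i\in I,\ |\alpha|\le r\}.
\end{equation}

\begin{lemma}\label{galois}
If $W$ is a CR subspace, then $W^\sharp$ is the largest CR subspace orthogonal to $W$.
\end{lemma}

\begin{proof}
By \eqref{leibniz}, the orthogonal complement of a subspace stable under the $L_j$ is stable under the $\bar L_j$, and the same holds with $L_j$ and $\bar L_j$ interchanged. Thus $W^\sharp$ is a CR subspace. If $W'$ is a CR subspace orthogonal to $W$, then $W'^\perp$ contains $W$ and is stable under the $L_j$. So it contains $E_r$, which means that $W'\subset W^\sharp$.
\end{proof}

The line $\K f$ is a CR subspace. Define
$$C=(\K f)^\sharp,\qquad B=C^\sharp .$$

\begin{lemma}\label{pair}
We have $f\in B$, $B\perp B$ and $C=B^\sharp$.
\end{lemma}

\begin{proof}
We use Lemma \ref{galois} repeatedly. Since $\la f,f\ra=0$, we have $f\in C$. Since $f\perp C$, we have $f\in B$. As $B\perp C$ and $f\in C$, we get $B\perp f$ and hence $B\subset C$. Therefore $B\perp B$. Next, $C\perp B$ gives $C\subset B^\sharp$. Finally, $B^\sharp$ is orthogonal to $f\in B$, so $B^\sharp\subset C$.
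\end{proof}

Fix echelon bases of $B$ and $C$. From now on $(b_i)_{i\in I}$ denotes that of $B$. Let $\xi=(\xi^B,\xi^C)$ be the list of those entries of the two bases that are not prescribed to be $0$ or $1$. It has at most $r^2/2$ components, and $\bar L_j\xi=0$.

By a {\em formula} we mean a quotient of complex polynomials in derivatives of $a$, $\xi$ and $\bar\xi$, whose denominator is nonzero in $\K$ for the data at hand.

By \eqref{sharp}, the space $B=C^\sharp$ is the solution space of a linear system whose coefficients are polynomials in $j^ra$ and $j^r\bar\xi$. The columns of this system with indices outside $I$ are linearly independent, because $B\to\K^I$ is injective. Choose a nonzero maximal minor in these columns and apply Cramer's rule. Do the same for $C=B^\sharp$. This gives formulas
\begin{equation}\label{reflection}
\xi=\Phi(j^ra,j^r\bar\xi).
\end{equation}
The rational map $\Phi$ depends only on the two index sets and the two minors chosen.

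\subsection{Prolongation}

We use two operations on formulas, together with their conjugates.

\smallskip
(A) Differentiate \eqref{reflection} up to $t$ times and substitute. This converts a formula in $j^t\xi$ and derivatives of $a$ into a formula in $j^{t+r}\bar\xi$ and derivatives of $a$. The derivatives of $a$ introduced in this way have order at most $t+r$.

\smallskip
(B) Apply $\bar L_j$ to a formula in $j^t\xi$ and derivatives of $a$, and replace $\bar L_j\partial^\gamma\xi$ by $[\bar L_j,\partial^\gamma]\xi$. The commutator has order at most $|\gamma|$, so the result is again a formula in $j^t\xi$ and derivatives of $a$. If the order in $a$ was $\sigma$, it becomes at most $\max(\sigma+1,t)$.

\smallskip
In both operations the denominators remain nonzero.

A {\em block word} is a product $A_{d+2}\cdots A_2A_1$, where $A_j$ is a word in $\bar L_1,\dots,\bar L_n$ for odd $j$, and a word in $L_1,\dots,L_n$ for even $j$. Empty words are allowed. The following lemma is proved in Appendix II.

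\begin{lemma}\label{words}
Every operator $\partial^\gamma$ is a $\K$-linear combination of block words of length at most $(d+1)|\gamma|$.
\end{lemma}

Apply a block word of length at most $\kappa$ to $\xi$. Use (B) or its conjugate inside each block, and use (A) or its conjugate between consecutive blocks. There are $d+1$ conversions, each of which raises the order in $\xi$ or $\bar\xi$ by $r$. The result is a formula in $j^h\xi$ or $j^h\bar\xi$, of order at most $h+\kappa=s$ in $a$.

Now let $|\gamma|=h+1$. Lemma \ref{words} asserts that a certain linear system is solvable over $\K$. Its unknowns are the coefficients of the block words of length at most $\kappa$, and its entries are polynomials in $j^\kappa a$. After choosing a nonzero minor of maximal size, we obtain a solution given by formulas in $j^\kappa a$. Altogether,
\begin{equation}\label{complete}
\partial^\gamma\xi=\Phi_\gamma(j^sa,j^h\xi,j^h\bar\xi),\qquad|\gamma|=h+1 .
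\end{equation}
The rational maps $\Phi_\gamma$, with their denominators, depend only on the choices of index sets and minors. So they belong to a finite list that is independent of $R$, $a$ and $F$.

Let $\lambda$ consist of the real and imaginary parts of $j^h\xi$. The identities $\partial_i(\partial^\gamma\xi)=\partial^{\gamma+e_i}\xi$ for $|\gamma|<h$, together with \eqref{complete}, are the equations $\partial_i\lambda=G_i$ of our system. It remains to define $\cV$.

\subsection{Recovering an embedding}

For a complex value $\eta$ of $\xi^B$, let $B_\eta\subset\C^r$ be the span of the corresponding echelon vectors. Consider the complex algebraic set
$$\cY=\{(\eta,Z):\ \nu(Z)\in B_\eta\}.$$
By generic smoothness and induction on dimension, $\cY$ has a finite partition into smooth locally closed subvarieties $\cY_\sigma$, each of which projects submersively onto a smooth locally closed subvariety $T_\sigma$ of the $\eta$-space. Fix such a partition for each $I$.

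Since $f\in B$, the $\K$-point $(\xi^B,F)$ lies in one piece $\cY_\sigma$. This piece is our last choice. Let $\cV$ be the set of $(j^sa,\lambda)$ satisfying the following conditions.
\begin{enumerate}
\item[(V1)] The denominators in \eqref{complete} are nonzero, and the $L_j,\bar L_j$ are linearly independent.
\item[(V2)] $\partial^\gamma(\bar L_j\xi)=0$ for all $j$ and all $|\gamma|<h$.
\item[(V3)] $\la b_i,b_j\ra=0$ for all $i,j\in I$.
\item[(V4)] There is $Z$ such that $(\xi^B,Z)\in\cY_\sigma$ and the linear map
\begin{equation}\label{rankB}
X\mapsto\sum_{i,j\in I}\nu_i(Z)\overline{\nu_j(Z)}\,\la Xb_i,b_j\ra
\end{equation}
has rank at least $d$.
\end{enumerate}
All derivatives of $\xi$ in these conditions are read off from $\lambda$. The set $\cV$ is semialgebraic.

We check its size. For fixed $j^sa$, the equations (V2) are complex linear in $j^h\xi$. Their principal symbols span, in degrees up to $h$, the ideal generated by $n$ independent linear forms in $m=2n+d$ variables. Thus each component of $\xi$ contributes at most $\binom{h+n+d}{n+d}$ complex dimensions. The fibers of $\cV$ therefore have real dimension at most $e$.

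\begin{proof}[Proof of Proposition \ref{reduction}]
Take the systems constructed above for all possible choices. We first note an identity. If $f$ lies in the span of the $b_i$, then $f=\sum_{i\in I}f_ib_i$. If (V3) holds identically as well, then
\begin{equation}\label{value}
\la Xf,f\ra=\sum_{i,j\in I}f_i\bar f_j\la Xb_i,b_j\ra .
\end{equation}
No derivatives of the coefficients $f_i$ occur on the right.

(1) The tuple $\lambda$ obtained from $F$ satisfies the differential equations, (V1) and (V2) by construction. It satisfies (V3) by Lemma \ref{pair}. It satisfies (V4) with $Z=F$, by \eqref{value} and transversality.

(2) A smooth solution is the $h$-jet of a smooth tuple $\xi$, which is CR by (V2). By (V4), $\xi^B(x)\in T_\sigma$ for every $x$. Choose $Z$ as in (V4) at the point $p$. The submersion $\cY_\sigma\to T_\sigma$ has a local holomorphic section $\eta\mapsto(\eta,\psi(\eta))$ through $(\xi^B(p),Z)$. Extend $\psi$ holomorphically from the submanifold $T_\sigma$ to a neighborhood of $\xi^B(p)$, and put
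$$F=\psi\circ\xi^B .$$
This is a CR map near $p$, and $\nu(F(x))\in B_{\xi^B(x)}$. By (V3) and \eqref{nu} we have $\rho(F,\bar F)=0$. By \eqref{value} and (V4), the map $F$ is transversal at $p$. It is real-analytic if $\xi$ is.
\end{proof}

\section{Elimination of the unknown functions}

In this section we prove Proposition \ref{elimination}. We use cylindrical decomposition in the following form.

\begin{lemma}\label{cells}
Given finitely many semialgebraic subsets of $J^t\times\R^q$, there are finite semialgebraic partitions of $J^t$ into {\em bases} and of $J^t\times\R^q$ into {\em cells} with the following properties. Each given set is a union of cells. Each cell $\Gamma$ projects onto a base $\Delta$, and has {\em defining polynomials} $P_1,\dots,P_c$, $c\ge0$, such that
\begin{enumerate}
\item[(1)] $\Gamma$ is a relatively open subset of $(\Delta\times\R^q)\cap\{P_1=\dots=P_c=0\}$;
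\item[(2)] the matrix $\partial(P_1,\dots,P_c)/\partial\lambda$ has rank $c$ at every point of $\Gamma$.
\end{enumerate}
In particular, all fibers of $\Gamma\to\Delta$ are manifolds of dimension $q-c$.
\end{lemma}

\begin{proof}
Construct an adapted cylindrical decomposition \cite[Chapter 5]{BPR}, eliminating $\lambda_q,\dots,\lambda_1$ first. Before eliminating $\lambda_j$, close the current family of polynomials under $\partial/\partial\lambda_j$.

A cell is built over its base in $q$ steps. At the $j$th step one takes either an open band or the graph of a continuous root of a polynomial $P$ in the family, where $P$ is not identically zero in $\lambda_j$. All $\lambda_j$-derivatives of $P$ have constant sign on this graph. Replacing $P$ by a suitable derivative, we may assume that $P=0$ and $\partial P/\partial\lambda_j\ne0$ on the graph. By the implicit function theorem, the graph is then relatively open in the part of $\{P=0\}$ lying over the preceding cell.

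The polynomials obtained at the graph steps satisfy (1). They satisfy (2) because the one obtained at step $j$ does not involve $\lambda_{j+1},\dots,\lambda_q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{elimination}]
Let $d/dx_i$ denote the total derivative in the jet variables of $a$, and put
$$\nabla_i=\frac{d}{dx_i}+G_i\cdot\frac{\partial}{\partial\lambda}.$$
For $t\ge s$, this operator takes rational functions on $J^t\times\R^q$ to rational functions on $J^{t+1}\times\R^q$.

We define semialgebraic sets $\cV_t\subset J^{s+1+t}\times\R^q$ for $0\le t\le e+1$. Let $\cV_0$ consist of the points lying over $\cV$ at which
\begin{equation}\label{flat}
\nabla_iG_j=\nabla_jG_i\qquad(1\le i,j\le m).
\end{equation}
Once $\cV_t$ is defined, apply Lemma \ref{cells} to $\cV_t$ and, if $t>0$, to the preimages of the cells of level $t-1$. This gives the cells and bases of level $t$. Let $\cV_{t+1}$ consist of the points that lie over some cell $\Gamma\subset\cV_t$ and satisfy
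\begin{equation}\label{tangent}
\nabla_iP=0\quad\text{for all $i$ and all defining polynomials $P$ of $\Gamma$.}
\end{equation}
Let $\Sigma\subset J^k$ be the projection of $\cV_{e+1}$. Choose $\cP$ so that the preimage in $J^k$ of every base of every level is a union of sign classes. Then $\Sigma$ is a union of sign classes too.

(1) Let $\lambda$ be a solution over $K$. The derivations commute, so \eqref{flat} holds. Suppose that $(j^{s+1+t}a,\lambda)$ lies in $\cV_t$. Then it lies in one cell $\Gamma\subset\cV_t$, and the defining polynomials of $\Gamma$ vanish at it. Applying $\partial_i$ to these identities in $K$ gives \eqref{tangent}. By induction $(j^ka,\lambda)\in\cV_{e+1}$, so $j^ka\in\Sigma$.

(2) Choose a neighborhood $U$ of $p$ on which $j^ka$ stays in one sign class. At each level the jet of $a$ then stays in one base. Let $\cV_t(x)\subset\R^q$ be the fiber of $\cV_t$ over $j^{s+1+t}a(x)$. By Lemma \ref{cells}, its dimension $\delta_t$ does not depend on $x\in U$. The fibers decrease with $t$, and the last one is nonempty. Hence
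$$e\ge\delta_0\ge\delta_1\ge\dots\ge\delta_{e+1}\ge0,$$
and $\delta_t=\delta_{t+1}=:\delta$ for some $t\le e$.

Choose a cell $\Gamma'\subset\cV_{t+1}$ whose fibers over the jets of $a$ have dimension $\delta$. It lies over a single cell $\Gamma\subset\cV_t$, whose fibers must also have dimension $\delta$. Define subsets of $U\times\R^q$ by
$$Y=\{(x,\lambda):(j^{s+1+t}a(x),\lambda)\in\Gamma\},\qquad
Y'=\{(x,\lambda):(j^{s+2+t}a(x),\lambda)\in\Gamma'\}.$$
The jets of $a$ do not leave the bases of $\Gamma$ and $\Gamma'$. So, by Lemma \ref{cells}, $Y$ and $Y'$ are locally cut out by the defining polynomials of their cells, evaluated on the jets of $a$. These equations have full rank in $\lambda$. Thus $Y$ and $Y'$ are smooth submanifolds of dimension $m+\delta$ that project onto $U$. Since $Y'\subset Y$, it follows that $Y'$ is open in $Y$.

Consider the vector fields
$$X_i=\frac\partial{\partial x_i}+G_i(j^sa(x),\lambda)\cdot\frac{\partial}{\partial\lambda},$$
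which are smooth near $Y$. By \eqref{tangent}, they are tangent to $Y$ at every point of $Y'$. Hence they are tangent to $Y'$. By \eqref{flat}, they commute on $Y'$. The Frobenius theorem gives an integral manifold in $Y'$ through a point over $p$. It is the graph of a solution of \eqref{CS}. If $a$ is real-analytic, so are all the objects in this construction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{elimination} to each system of Proposition \ref{reduction}. Let $\cP$ be the union of the resulting families, and let $\Sigma$ be the union of the resulting sets.

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) hold for every $l\geq 1$. The implication (d)$\Rightarrow$(a), with the assertion on analyticity, follows from the second parts of the two propositions and from Lemma \ref{immersion}. It remains to find $l$ such that (c)$\Rightarrow$(d).

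Suppose that there is no such $l$. Then for every $l$ there is a smooth CR structure $a_l$, nondegenerate and regular at $0$, that has an embedding $F_l$ of order $l$ at $0$ and satisfies $j^ka_l(0)\notin\Sigma$. Let $R$ be the ultrapower of $\R$ with respect to a nonprincipal ultrafilter on the positive integers. It is a real closed field containing $\R$. The sequences of Taylor coefficients of $a_l$ and $F_l$ define formal series $a$ and $F$, with coefficients in $R$ and $R(\sqrt{-1})$ respectively.

A semialgebraic condition on finitely many coefficients holds for $(a,F)$ exactly when it holds for $(a_l,F_l)$ on a set of indices belonging to the ultrafilter. We draw three conclusions.

First, $a$ is a formal CR structure and $F$ is a formal embedding. Indeed, independence, \eqref{FT} and transversality are rank conditions on jets of fixed order. Integrability is the vanishing of the minors of size $n+1$ of $(L_1,\dots,L_n,[L_i,L_j])$. Each Taylor coefficient of these minors, and of the left-hand sides of \eqref{map}, vanishes for all large $l$.

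Second, $j^ka(0)\notin\Sigma$ over $R$.

Third, if $P\in\cP$ and $P(j^ka)$ has zero constant term, then $P(j^ka)=0$. This holds because $0$ is a regular point of every $a_l$.

By the third conclusion and \eqref{sign}, the point $j^ka$ over $K$ lies in the same sign class as $j^ka(0)$. So $j^ka\notin\Sigma$ over $K$. On the other hand, the first conclusion and the first parts of Propositions \ref{reduction} and \ref{elimination} give $j^ka\in\Sigma$. This is a contradiction.
\end{proof}

We can now justify Remark \ref{effective}. Suppose that $\rho$ has rational coefficients. The formulas of Section 3 for all possible choices, the partitions of $\cY$ and the cylindrical decompositions can all be computed. Hence so can $\cP$ and $\Sigma$. The argument just given uses integrability and regularity of $a_l$ only up to order $l$ at $0$. For each $l$, the existence of a counterexample in this truncated sense is a first-order sentence about finitely many real numbers. These sentences are decidable, and the argument shows that one of them is false. Testing them in turn yields an admissible $l$.

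\begin{proof}[Proof of Theorem \ref{T1}]
In the coordinates $(\operatorname{Re}z,\operatorname{Im}z,u)$ on $M$ we may take
$$L_j=\frac{\partial}{\partial z_j}+\frac{i\varphi_{z_j}}{1-i\varphi_u}\frac{\partial}{\partial u}.$$
Apply Theorem \ref{T2} with $d=1$ and $r=N+2$. For $P\in\cP$, the function $P(j^ka)$ is the quotient of a differential polynomial $\tilde P(\varphi)$ by a power of $1+\varphi_u^2$. The order of $\tilde P$ is at most $k+1$, which is the number \eqref{orderQ}.

Enumerate the sign classes that make up $\Sigma$. For the $i$th class, let $D_i$ be the sum of the squares of those $\tilde P$ that are required to vanish. Let the $E_{ij}$ be the remaining $\tilde P$, each multiplied by its required sign, together with the square of the Levi determinant of $v-\varphi$.

Suppose that \eqref{crit} holds. A point at which all the inequalities hold is nondegenerate and regular, and it satisfies (d). So there is a real-analytic transversal CR embedding near that point. It extends holomorphically, and the extension is an embedding by Lemma \ref{immersion}.

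Conversely, suppose that an open piece of $M$ embeds transversally. The nondegenerate points and the regular points both form dense open sets, so this piece contains a point $p$ of both kinds. By (d), for some $i$ the inequalities hold at $p$ and $D_i(\varphi)$ vanishes near $p$. By analyticity, $D_i(\varphi)\equiv0$.

Finally, let $\cQ$ be the sphere and let $M$ be strictly pseudoconvex. By Proposition \ref{continuation}, an embedding near one point continues to a nonconstant germ at any other point. This germ is transversal by the Hopf lemma, and hence is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The Hopf lemma gives (i)$\Rightarrow$(iii). If (iii) holds, then Theorem \ref{T2} gives a holomorphic embedding near a regular point, and Theorem \ref{T1} gives (ii).

If (ii) holds, then Theorem \ref{T1} gives a nonconstant germ $F$ sending $\partial\Omega$ into the sphere. By Proposition \ref{continuation} and the monodromy theorem, $F$ extends to a neighborhood of $\partial\Omega$. By the Hartogs theorem it extends to a neighborhood of $\overline\Omega$. The maximum principle gives $|F|<1$ in $\Omega$. Since $|F|=1$ on $\partial\Omega$, the map $F:\Omega\to\mathbb B^{N+1}$ is proper.
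\end{proof}

\section{Appendix I}

Here we show that the order in Theorem \ref{T2} must grow with the codimension, and that inequalities are needed. We identify the sphere locally with $\{\operatorname{Im}W=|Z_1|^2+\dots+|Z_N|^2\}$. The obstruction in the first proof is that of Zaitsev \cite{Z08}.

\begin{proposition}\label{lower}
For all $N\ge n\ge1$ there is a real-analytic strictly pseudoconvex hypersurface in $\C^{n+1}$ that has an embedding of order $2(N-n)+3$ into $\mathbb S^{2N+1}$ at every point, but no open piece of which embeds transversally into $\mathbb S^{2N+1}$ by a holomorphic map.
\end{proposition}

\begin{proof}
Put $c=N-n$. Let $g_1=z_1,g_2,\dots,g_{c+2}$ be algebraically independent entire functions of $z_1$. Define $M$ by
$$v=|z_2|^2+\dots+|z_n|^2+|g_1(z_1)|^2+\dots+|g_{c+2}(z_1)|^2 .$$
Fix $p=(z^0,w^0)\in M$. Absorbing a pluriharmonic function into $v$, we may replace each $g_j$ by $g_j-g_j(z_1^0)$. After a unitary change of these $c+2$ functions, the last one vanishes to order at least $c+2$ at $z_1^0$. The other $c+1$ functions, together with $z_2,\dots,z_n$ and the modified $w$, form an embedding of order $2c+3$ at $p$.

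Now return to the original coordinates, and suppose that $F$ is a transversal holomorphic embedding near $p$. Write $\zeta=(\chi,\tau)$ for the complexified conjugate coordinates. By transversality, near $(p,\bar p)$ the equation $\rho(F(z,w),\bar F(\zeta))=0$ is a nonsingular equation for the hypersurface
\begin{equation}\label{segre}
\tau=w-2i\Bigl(\sum_{j\ge2}z_j\chi_j+\sum_jg_j(z_1)\bar g_j(\chi_1)\Bigr).
\end{equation}
Let $(z,w)$ vary in the Segre variety $Q_p$, so that the graph \eqref{segre} passes through $\zeta=\bar p$. By implicit differentiation, all derivatives of $\tau$ with respect to $\chi$ at $\bar p$ are rational functions of $F(z,w)$.

The functions $1,g_1,\dots,g_{c+2}$ are linearly independent, so the derivatives of positive order of $(g_1,\dots,g_{c+2})$ at $z_1^0$ span $\C^{c+2}$. It follows that $z_2,\dots,z_n,g_1,\dots,g_{c+2}$ lie in the field generated by the components of $F|_{Q_p}$. Since $z$ is a coordinate system on $Q_p$, these $N+1$ functions are algebraically independent there. But $F(Q_p)$ lies in a hyperplane of $\C^{N+1}$, so this field has transcendence degree at most $N$. This is a contradiction.
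\end{proof}

In this example we may multiply $g_2,\dots,g_{c+2}$ by $z_1^l$ without affecting algebraic independence. The resulting hypersurface has an embedding of order $l$ at the origin, but no true embedding. Thus the regularity of $p$ cannot be omitted from Theorem \ref{T2}.

\begin{proposition}\label{ineq}
Let $N>n\ge2$. There is a real-analytic strictly pseudoconvex germ that embeds into no sphere, but whose defining function satisfies every differential-algebraic equation that holds for all hypersurfaces embeddable into $\mathbb S^{2N+1}$.
\end{proposition}

\begin{proof}
Let $\varphi_t=|z|^2+t|z_1|^4$ and $M_t=\{v=\varphi_t\}$. For $t\ge0$, the map $(z,\sqrt t\,z_1^2,0,\dots,0,w)$ embeds $M_t$ into the sphere. A differential-algebraic expression in $\varphi_t$ is polynomial in $t$. If it vanishes for all $t\ge0$, it therefore vanishes for $t=-1$.

Suppose that a germ $F$ at $0$ maps $M_{-1}$ into a unit sphere. The hypersurface $M_{-1}$ is minimal everywhere, since its Levi form never vanishes. By Proposition \ref{continuation}, $F$ continues to points with $|z_1|$ large, where the Levi form is indefinite. On the complex tangent space, the semidefinite form $|dF(\cdot)|^2$ is a real multiple of the Levi form. So it vanishes at these points. Thus the $L_j$, the $\bar L_j$ and their commutators annihilate $F$ on an open set, and $F$ is constant.
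\end{proof}

\section{Appendix II}

Here we prove Lemma \ref{words}. It is an algebraic counterpart of the fact that iterated Segre sets of a manifold of finite type have full dimension \cite{BER}.

\begin{proof}[Proof of Lemma \ref{words}]
In the ring of differential operators with coefficients in $\K$, let $\cD_t$ be the $\K$-span of the words of length at most $t$ in the $L_j$ and $\bar L_j$. Moving a coefficient through a word produces only shorter words. Hence $\cD_t\cD_{t'}\subset\cD_{t+t'}$, and
$$\mathcal A=\bigoplus_{t\ge0}\cD_t/\cD_{t-1}$$
is a graded associative $\K$-algebra generated in degree one. By \eqref{FT} we have $\partial_i\in\cD_{d+1}$, so $\partial^\gamma\in\cD_{(d+1)|\gamma|}$. By induction on $t$, it suffices to show that the classes of the block words of length $t$ span $\mathcal A_t$.

Let $\g=\bigoplus_{t\ge1}\g_t\subset\mathcal A$ be the Lie algebra generated by $\mathcal A_1$. Let $H_t$ be the $\K$-span of the vector fields that are commutators of length at most $t$, with $H_0=0$. Then $\g_t$ is a quotient of $H_t/H_{t-1}$. So $\g$ is nilpotent, and
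$$\dim\g\le 2n+d .$$
Moreover $\g_1=\mathfrak l\oplus\bar{\mathfrak l}$, where the two summands are spanned by the classes of the $L_j$ and of the $\bar L_j$. Each has dimension $n$, and each is an abelian subalgebra by integrability. Our assertion is one of linear algebra, so we may extend scalars to the algebraic closure of $\K$.

Let $G=\exp\g$ be the corresponding unipotent algebraic group, viewed inside the completion of $\mathcal A$. Put $G_j=\exp\bar{\mathfrak l}$ for odd $j$ and $G_j=\exp\mathfrak l$ for even $j$. Let $V_j$ be the Zariski closure of $G_j\cdots G_2G_1$ in $G$. These varieties are irreducible and increasing. We have $\dim V_2\ge2n$, since $V_2$ projects onto $\g_1$.

If $V_{j+1}=V_j$, then $V_j$ is stable under left multiplication by both $G_j$ and $G_{j+1}$. It then contains the closed subgroup that they generate. This subgroup is $G$, because its Lie algebra contains $\g_1$. So the dimensions increase strictly until $V_j=G$, and therefore $V_{d+2}=G$.

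Let $\theta$ be a linear functional on $\mathcal A_t$ that vanishes on all block words of length $t$. Extend it by zero to the other degrees. Then $\theta(\exp X)$ is a polynomial in $X\in\g$, so $\theta$ is a regular function on $G$. It vanishes on $G_{d+2}\cdots G_1$, because the degree $t$ component of any element of this set is a combination of block words. Hence it vanishes on $G$. Taking homogeneous parts in $X$, we get $\theta(X^j)=0$ for all $X\in\g$ and $j\ge0$. By the Poincar\'e--Birkhoff--Witt theorem and polarization, these powers span $\mathcal A$. So $\theta=0$, as required.
\end{proof}

\end{document}
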